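\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mA}{\mathcal{A}_{n,\tau}^{F_\lambda}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Derivation of the Surface Energy\\
in an Atomic Chain Model for Martensitic Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitavtsev, Luckhaus and R\"uland derived the first order $\Gamma$-limit of a
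two-well lattice Hamiltonian for deformations which are rigid on each diagonal
of the lattice. We give a short, self-contained proof of their theorem and of
the underlying rigidity result. A counting argument shows that the angles
between neighboring diagonals have a vanishing sum, after which a single row
of atoms carries the whole problem. Neither a geometric rigidity estimate nor
a cutting procedure is needed. The proof also identifies the boundary and
internal layer energies with the transition costs of a one-dimensional chain.
\end{abstract}

\section{Introduction}

Martensitic twins are described in nonlinear elasticity by energies with
rank-one connected, rotation invariant wells \cite{BJ}. In a continuum theory
the cost of a twin boundary has to be added to the model, for instance as a
second gradient term \cite{CS}. In a lattice theory it can be derived. This
was done for one-dimensional systems by Braides and Cicalese \cite{BC}.
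Kitavtsev, Luckhaus and R\"uland \cite{KLR} treated a planar two-well
Hamiltonian under the constraint that each lattice diagonal moves as a rigid
rod. They proved that sequences of bounded surface energy converge to
laminates, and that the rescaled Hamiltonians $\Gamma$-converge to a sum of
layer energies. Their proof combines the Friesecke--James--M\"uller estimate
\cite{FJM} with an analysis of three good rows of atoms, vertical averaging
and cutting on intermediate scales. Later work removed the constraint, using
the two-well machinery of Conti and Schweizer for the $\Gamma$-limit
\cite{KLR2} and rigidity estimates for gradients \cite{ALP} or incompatible
fields \cite{KLLR} for compactness.

Here we prove both theorems of \cite{KLR}, for the whole class of Hamiltonians
considered there, by elementary means. We use no result from the papers just
cited. The argument has three parts:
\begin{itemize}
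\item The bonds between two adjacent rods form an arithmetic progression, and
only two bonds are free of stress. A progression can stay near two points only
if its step is small. Hence the \emph{total} variation of the rod direction
tends to zero.
\item Consequently the errors made by treating all rods as parallel have a
vanishing sum along a row. The row of least energy becomes a one-dimensional
chain, which yields both the compactness and the lower bound.
\item Parallel rods give the matching upper bound, in the sample as well as in
the cell problems.
\end{itemize}
In particular, the layer energies, which in \cite{KLR} remain limits of
$n$-dependent planar problems, are computed by a one-dimensional formula.

Several ingredients have precedents. That a rank-one line meets the wells at
most twice is a key observation of \cite{KLR}; our counting argument is a
quantitative form of it. Christowiak and Kreisbeck \cite[Section 2]{CK} sum the
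relative rotations of neighboring rigid layers to obtain a $BV$ bound for
layered composites. Once the problem is one-dimensional, we count phase changes
and use optimal transitions in the usual way, cf.\ \cite{BC,FT}.

The article is organized as follows:
\begin{itemize}
\item Section 2 recalls the model and introduces the chain energy.
\item Section 3 contains the reduction to one row and the rigidity theorem.
\item Section 4 evaluates the layer energies and proves the $\Gamma$-limit.
\item Section 5 comments on the scope of the method.
\end{itemize}

\section{Setting and Notation}

Let $a,b>0$ with $ab=1$ and $a\ne b$, and put
\[
U_0=\operatorname{diag}(a,b),\quad U_1=\operatorname{diag}(b,a),\quad
\mK=SO(2)U_0\cup SO(2)U_1,\quad d=e_2-e_1,\quad \tau=U_0d.
\]
Let $Q$ be the rotation with $QU_1d=\tau$. For $\lambda\in[0,1]$ set
\[
F_\lambda=(1-\lambda)U_0+\lambda QU_1,\qquad P_\lambda=F_\lambda e_1,\qquad
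\mP=\{P_0,P_1\}.
\]
For $z\in\R^2$ let $M(z)=(z\,|\,z+\tau)$ be the matrix with $M(z)e_1=z$ and
$M(z)d=\tau$. Thus $F_\lambda=M(P_\lambda)$. Matrices carry the Frobenius norm.
Constants implicit in $\lesssim$ may depend on the Hamiltonian and on a given
energy bound, but not on $n$ or on the lattice site.

\paragraph{The Hamiltonian.}
The \emph{star} of $v:\Z^2\to\R^2$ at $x$ is
$\xi=(\xi_1^+,\xi_2^+,\xi_1^-,\xi_2^-)$, where
$\xi_l^\pm=\pm(v(x\pm e_l)-v(x))$. A star is \emph{oriented} if the four
determinants $\det(\xi_1^\pm,\xi_2^\pm)$, with independent signs, are
nonnegative. We use the following parts of the hypotheses of \cite{KLR}:
\begin{itemize}
\item[(H1)] The energy of a site is $h(\xi)$, where
$h:(\R^2)^4\to[0,\infty)$.
\item[(H2)] $h(R\xi)=h(\xi)$ for all $R\in SO(2)$.
\item[(H3)] $h\in C^1$, and there is $p\in(1,\infty)$ such that
$\dist(N,\mK)^p\lesssim h(\xi)$ for oriented $\xi$ and both
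$N=(\xi_1^+|\xi_2^+)$ and $N=(\xi_1^-|\xi_2^-)$.
\item[(H4)] An oriented star has zero energy if and only if it equals
$(Ne_1,Ne_2,Ne_1,Ne_2)$ for some $N\in\mK$.
\end{itemize}
The model density of \cite{KLR} is $h=g_0g_1$, where
\[
g_0=\sum_\pm(|\xi_1^\pm|^2-a^2)^2+\sum_\pm(|\xi_2^\pm|^2-b^2)^2
+\sum_{\pm,\pm}(\xi_1^\pm\cdot\xi_2^\pm)^2
\]
and $g_1$ is obtained by exchanging $a$ and $b$. It satisfies these hypotheses
with $p=2$. Indeed, $\max\{g_0,g_1\}\gtrsim1$, and the polar decomposition
gives $g_m\gtrsim|N^TN-U_m^2|^2\gtrsim\dist(N,SO(2)U_m)^2$ for the matrices
$N$ in (H3).

\paragraph{Admissible deformations.}
We label the lattice point $ke_1+jd$ by $(k,j)$, call $k$ its \emph{rod} and
$j$ its \emph{row}, and write $\xi_{k,j}$ for its star. A map $v$ is
\emph{$n$-admissible} if
\[
v(k,j)=y_k+jt_k\qquad\text{with } y_k\in\R^2,\quad t_k\in SO(2)\tau,
\]
and if $v$ does not reverse the orientation of any lattice triangle of diameter
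$\sqrt2$ within the rows $|j|\le n$. Its stars in the rows $|j|<n$ are then
oriented. We interpolate $v$ affinely on the triangles $\{x,x+e_1,x+e_2\}$ and
$\{x,x-e_1,x-e_2\}$.

For integers $\alpha<\beta$ and $A,B\in\{F_\mu:\mu\in[0,1]\}$, let
$\mathcal C_n(\alpha,\beta;A,B)$ be the set of $n$-admissible $v$ such that
$v(x)-Ax$ is constant on $\{k\le\alpha\}$ and $v(x)-Bx$ is constant on
$\{k\ge\beta\}$. Put
\[
E_n(v;\alpha,\beta)=\frac1n\sum_{k=\alpha}^{\beta}\sum_{j=-n}^{n}h(\xi_{k,j}).
\]
The sample is $\Omega=\{\theta e_1+\theta'd:|\theta|,|\theta'|\le1\}$. Fix
$\lambda\in[0,1]$. The class $\mA$ consists of the maps $u(x)=v(nx)/n$ on
$\Omega$, where $v$ is $n$-admissible and $v(x)=F_\lambda x$ on
$\{|k|\ge n\}$. The Hamiltonian $H_n$ and its rescaling $H_n^1$ are given by
\[
H_n^1(u)=nH_n(u)=E_n(v;-n,n),
\]
and they equal $+\infty$ outside $\mA$.

\begin{remark}
Two conventions of \cite{KLR} need to be fixed. First, we normalize the height
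of $\Omega$ so that it matches the range of summation used there. Second, the
boundary data are prescribed on whole half-lattices, and the orientation
constraint applies to the extended map. The half-lattice data are those which
\cite{KLR} imposes on $H_n$, and we impose them in the boundary layer problems
as well. Otherwise those problems would have the value zero, whereas $H_n$ has
boundary layers of positive energy for $0<\lambda<1$.
\end{remark}

\paragraph{Chains.}
Suppose that $t_k=\tau$ for all $k$, and let $z_k=y_{k+1}-y_k$. Then every star
on the rod $k$ equals $S(z_{k-1},z_k)$, where
\[
S(z,z')=(z',\,z'+\tau,\,z,\,z+\tau).
\]
A \emph{chain} is a finite sequence $z=(z_{\alpha-1},\dots,z_\beta)$ in $\R^2$
for which all $S(z_{k-1},z_k)$ are oriented. Its energy is
\[
I(z)=\sum_{k=\alpha}^\beta W(z_{k-1},z_k),\qquad W=h\circ S.
\]
A chain from $Ae_1$ to $Be_1$, continued constantly on both sides, defines a
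configuration $v\in\mathcal C_n(\alpha,\beta;A,B)$ of parallel rods. It is
unique up to translation and satisfies
\begin{equation}\label{eq:parallel}
E_n(v;\alpha,\beta)=(2+\tfrac1n)\,I(z).
\end{equation}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] $\dist(z,\mP)\le3\dist(M(z),\mK)$ for all $z\in\R^2$.
\item[(ii)] $S(P_\mu,P_\nu)$ is oriented for all $\mu,\nu\in[0,1]$.
\item[(iii)] There is $\eta>0$ with the following property. If $\xi$ is
oriented and $h(\xi)<\eta$, then its four determinants exceed $1/2$. If
moreover $\xi=S(z,z')$, then $z$ and $z'$ have the same, unique, nearest point
in $\mP$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $RF_m$, with $R\in SO(2)$ and $m\in\{0,1\}$, be a point of $\mK$ nearest
to $M(z)$, at distance $\epsilon$. Applying both matrices to $e_1$ and to $d$
gives $|z-RP_m|\le\epsilon$ and $|R\tau-\tau|\le\sqrt2\epsilon$. Since $R$ is a
planar rotation and $|P_m|\le|\tau|$, also $|RP_m-P_m|\le\sqrt2\epsilon$.

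(ii) We have $\det(P_\mu,\tau)=1$ for $\mu=0,1$, hence for all $\mu$. So the
four determinants are $1$, $1$ and $1\pm(\nu-\mu)\det(P_0,P_1)$. Finally,
$|\det(P_0,P_1)|\le ab=1$.

(iii) By (H3) the sets $\{\xi\text{ oriented}:h(\xi)\le\eta\}$ are compact. As
$\eta\downarrow0$ they decrease to the set of stars in (H4). These have all
determinants equal to $1$, and by (i) the only ones of the form $S(z,z')$ are
$S(P_0,P_0)$ and $S(P_1,P_1)$.
\end{proof}

\section{Rigidity of Sequences with Bounded Surface Energy}

We call a Lipschitz map $u:\Omega\to\R^2$ a \emph{laminate} if
$u(x)=F_\lambda x$ on the sides $\theta=\pm1$ and if there are
$-1=\theta_1<\dots<\theta_K=1$ such that
\[
\nabla u=V_s\in\{U_0,QU_1\}\quad\text{on }\{\theta_s<\theta<\theta_{s+1}\},
\qquad s=1,\dots,K-1.
\]
We always set $V_0=V_K=F_\lambda$. The first result is
\cite[Theorem 1 and Proposition 3.1]{KLR}.

\begin{theorem}\label{thm:1}
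Let $u_n\in\mA$ be minimizers of $H_n$ or, more generally, let
$\limsup_nH_n^1(u_n)<\infty$. Then a subsequence converges to a laminate,
uniformly and in $W^{1,q}(\Omega,\R^2)$ for every $q<\infty$.
\end{theorem}

Both this theorem and the lower bounds of Section 4 come from the following
reduction to a chain.

\begin{proposition}[Reduction to one row]\label{prop:row}
Let $v_n\in\mathcal C_n(\alpha_n,\beta_n;A,B)$ with $\beta_n-\alpha_n\le2n$ be
given for infinitely many $n$, and let $E_n:=E_n(v_n;\alpha_n,\beta_n)$ be
bounded. Along a subsequence there are uniformly bounded chains
$z^n=(z^n_k)_{k=\alpha_n-1}^{\beta_n}$ from $Ae_1$ to $Be_1$ such that:
\begin{itemize}
\item[(a)] $2I(z^n)\le E_n+o(1)$.
\item[(b)] If $G_k^n$ is the maximum of $|\nabla v_n-M(z_k^n)|$ over the
triangles between the rods $k$ and $k+1$ in the rows $|j|\le n$, then
$G_k^n\lesssim1$ and $\frac1n\sum_{k=\alpha_n}^{\beta_n-1}G_k^n\to0$.
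\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $n$. Write $t_k=R_k\tau$ with $R_k\in SO(2)$, and set
\[
\delta_k=t_{k+1}-t_k,\qquad w_k(j)=y_{k+1}-y_k+j\delta_k,\qquad
q_k(j)=R_{k+1}^{-1}w_k(j).
\]
Thus $w_k(j)=v(k+1,j)-v(k,j)$, and
\begin{equation}\label{eq:star}
\xi_{k,j}=\big(w_k(j),\ w_k(j)+t_{k+1},\ w_{k-1}(j),\ w_{k-1}(j)+t_{k-1}\big).
\end{equation}
The first two entries are the columns of $R_{k+1}M(q_k(j))$. Hence (H3) and
Lemma \ref{lem:basic}(i) give
\begin{equation}\label{eq:near}
\dist(q_k(j),\mP)^p\lesssim h(\xi_{k,j})\qquad\text{for }|j|<n.
\end{equation}

\emph{Step 1: The rods are almost parallel.}
Let $n\ge6$ and $\delta_k\ne0$. The $2n-1$ points $q_k(j)$, $|j|<n$, lie on a
line with spacing $|\delta_k|$. A disc of radius $n|\delta_k|/8$ contains at
most $n/4+1$ of them. As $\mP$ has two elements, at least $3n/2-3\ge n$ of the
points have distance at least $n|\delta_k|/8$ from $\mP$. By \eqref{eq:near},
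\[
(n|\delta_k|)^p\lesssim\frac1n\sum_{|j|<n}h(\xi_{k,j}).
\]
Summing over $\alpha\le k\le\beta$ yields $\sum_k(n|\delta_k|)^p\lesssim1$. We
apply H\"older's inequality and use that $t_k=\tau$ for $k\le\alpha$ and for
$k\ge\beta$. This gives
\begin{equation}\label{eq:tilt}
n|\delta_k|\lesssim1,\qquad
\max_k|t_k-\tau|\le\sum_k|\delta_k|\lesssim n^{-1/p}.
\end{equation}

\emph{Step 2: Choice of a row.}
Among the rows $|j|<n$, fix one of least energy. Put $q_k=q_k(j)$ and
$\xi_k=R_k^{-1}\xi_{k,j}$. The stars $\xi_k$ are oriented, and by (H2)
\begin{equation}\label{eq:row}
\sum_{k=\alpha}^\beta h(\xi_k)\le\frac{n}{2n-1}E_n=\frac12E_n+o(1).
\end{equation}
We have $q_{\alpha-1}=Ae_1$ and $q_\beta=Be_1$, and the $q_k$ are uniformly
bounded by \eqref{eq:near}. Since
$|R_k^{-1}R_{k+1}-\mathrm{Id}|\lesssim|\delta_k|$, formula \eqref{eq:star} shows
that $|\xi_k-S(q_{k-1},q_k)|\lesssim|\delta_{k-1}|+|\delta_k|$. By
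\eqref{eq:tilt},
\begin{equation}\label{eq:close}
\sum_{k=\alpha}^\beta|\xi_k-S(q_{k-1},q_k)|\to0.
\end{equation}

\emph{Step 3: Restoring the orientation constraint.}
The sequence $(q_k)$ may narrowly fail to be a chain. Call a site $k$
\emph{critical} if $h(\xi_k)\ge\eta$, with $\eta$ from
Lemma \ref{lem:basic}(iii). By \eqref{eq:row} the set
\[
\{k_1<\dots<k_m\}:=\{\alpha-1,\beta\}\cup\{k-1,\,k:\ k\text{ critical}\}
\]
has bounded cardinality. Pass to a subsequence along which $m$ and
$\{l:k_l\text{ critical}\}$ are independent of $n$ and each $q_{k_l}$
converges. Let $z_{k_l}$ be the limit of $q_{k_l}$, and let $z_k=q_k$ for all
other $k$. The end points are unchanged, and $\sum_k|z_k-q_k|\to0$. So
\eqref{eq:close} gives
\begin{equation}\label{eq:close2}
\sum_{k=\alpha}^\beta|\xi_k-S(z_{k-1},z_k)|\to0.
\end{equation}
If $k=k_l$ is critical, then $k-1=k_{l-1}$, so that $S(z_{k-1},z_k)$ does not
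depend on $n$. By \eqref{eq:close2} it is the limit of the oriented stars
$\xi_{k_l}$, and hence oriented. At all other sites the determinants of $\xi_k$
exceed $1/2$. As the stars are bounded, \eqref{eq:close2} shows that for large
$n$ all the remaining $S(z_{k-1},z_k)$ are oriented too. Thus $z$ is a chain.

\emph{Step 4: Conclusion.}
Since $h$ is Lipschitz on bounded sets, (a) follows from \eqref{eq:row} and
\eqref{eq:close2}. On a triangle between the rods $k$ and $k+1$, the gradient
$\nabla v$ maps $d$ to $t_k$ or $t_{k+1}$, and it maps $e_1$ to some $w_k(j')$
with $|j'|\le n$. Here $|w_k(j')-R_{k+1}q_k|\le2n|\delta_k|$. Therefore
\[
G_k\lesssim n|\delta_k|+\max_l|t_l-\tau|+|q_k-z_k|,
\]
and (b) follows from \eqref{eq:tilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1: Minimizers have bounded energy.}
Choose $0\le\mu_{-n}\le\dots\le\mu_{n-1}\le1$ with sum $2n\lambda$, all but at
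most one of them in $\{0,1\}$. By Lemma \ref{lem:basic}(ii) the sequence
$(P_\lambda,P_{\mu_{-n}},\dots,P_{\mu_{n-1}},P_\lambda)$ is a chain. Its inner
entries add up to $2nP_\lambda$, so it defines an element of $\mA$. At most four
of its links have nonzero energy. By \eqref{eq:parallel}, $\inf H_n^1\lesssim1$.

\emph{Step 2: Compactness.}
Let $z^n$ be the chains which Proposition \ref{prop:row} provides for
$v_n=nu_n(\cdot/n)$. For $-n\le k<n$ let $\chi_k^n$ be a point of $\mP$ nearest
to $z_k^n$. By (H3) and Lemma \ref{lem:basic}(i) and (iii),
\[
\sum_k|z_k^n-\chi_k^n|^p\lesssim I(z^n)\lesssim1,\qquad
\#\{k:\chi_{k-1}^n\ne\chi_k^n\}\le I(z^n)/\eta\lesssim1.
\]
Along a subsequence the number of jumps of
$\theta\mapsto\chi^n_{\lfloor n\theta\rfloor}$ and its successive values are
constant, and the jump points converge. Hence there is a function
$\zeta:(-1,1)\to\mP$ with finitely many jumps such that, for a further
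subsequence,
\begin{equation}\label{eq:zeta}
z^n_{\lfloor n\theta\rfloor}\to\zeta(\theta)\qquad
\text{in }L^1(-1,1)\text{ and almost everywhere}.
\end{equation}
By Proposition \ref{prop:row}(b), the gradients $\nabla u_n$ are uniformly
bounded and converge in $L^1(\Omega)$ to $M(\zeta(\theta))\in\{U_0,QU_1\}$.
They therefore converge in every $L^q$, $q<\infty$. As the lateral boundary
values are fixed, the Arzel\`a--Ascoli theorem shows that $u_n$ converges
uniformly to a laminate with this gradient.
\end{proof}

\section{The First Order $\Gamma$-Limit and the Surface Energy}

\subsection{Setup and Statement of the Result}

We recall the layer energies of \cite{KLR}, listing the two matrices from left
to right. The sums in \cite{KLR} extend over infinitely many rods, but the
additional terms vanish by (H4).

\begin{defi}
For $V,V'\in\{U_0,QU_1\}$ and $r\in\R^2$ let
\begin{align*}
B^+(F_\lambda,V,r)&=\liminf_{n\to\infty}\ \inf\big\{E_n(v;0,n):
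v=F_\lambda x\text{ for }k\le0,\ v=Vx+r\text{ for }k\ge n\big\},\\
B^-(V,F_\lambda,r)&=\liminf_{n\to\infty}\ \inf\big\{E_n(v;-n,0):
v=Vx+r\text{ for }k\le-n,\ v=F_\lambda x\text{ for }k\ge0\big\},\\
C(V,V',r)&=\liminf_{n\to\infty}\ \inf\big\{E_n(v;-n,n):
v=Vx\text{ for }k\le-n,\ v=V'x+r\text{ for }k\ge n\big\},
\end{align*}
where $v$ ranges over the $n$-admissible maps. For a laminate $u$ set
\[
E_{surf}(u)=\inf_{r_0,\dots,r_{K-1}}\Big\{B^+(V_0,V_1,r_0)
+\sum_{s=1}^{K-2}C(V_s,V_{s+1},r_s)+B^-(V_{K-1},V_K,r_{K-1})\Big\},
\]
and let $E_{surf}(u)=+\infty$ for all other $u$.
\end{defi}

We compare these quantities with the one-dimensional transition cost
\[
\sigma(P,P')=\inf\{I(z):z\text{ is a chain, of any length, from }P
\text{ to }P'\}.
\]
It is finite for $P,P'$ on the segment $[P_0,P_1]$ by
Lemma \ref{lem:basic}(ii), and $\sigma(P,P)=0$ for $P\in\mP$. The first
assertion below is \cite[Theorem 2]{KLR}.

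\begin{theorem}[The limiting surface energy]\label{thm:2}
For every $\lambda\in[0,1]$ the functionals $H_n^1$ $\Gamma$-converge to
$E_{surf}$ in the $L^\infty$ topology. Moreover, every laminate satisfies
\begin{equation}\label{eq:formula}
E_{surf}(u)=2\sum_{s=0}^{K-1}\sigma(V_se_1,V_{s+1}e_1).
\end{equation}
\end{theorem}

\subsection{An Auxiliary Result}

The offsets $r_s$ are independent of each other, so \eqref{eq:formula} is a
consequence of the next lemma.

\begin{lem}[Layer energies]\label{lem:cell}
Let $L(A,B,r)$ be one of $B^+(F_\lambda,V,r)$, $B^-(V,F_\lambda,r)$ and
$C(V,V',r)$. Then $\inf_rL(A,B,r)=2\sigma(Ae_1,Be_1)$.
\end{lem}

\begin{proof}
If $L(A,B,r)$ is finite, apply Proposition \ref{prop:row} to competitors whose
energies converge to it. Part (a) gives $2\sigma(Ae_1,Be_1)\le L(A,B,r)$.

Conversely, take a chain $z$ from $Ae_1$ to $Be_1$. Index it so that it ends
at $k=0$ in the case of $B^-$ and starts at $k=-1$ otherwise, and continue it
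constantly. After a translation, the resulting configuration of parallel rods
is a competitor for all large $n$, with an offset $r$ independent of $n$. The
added links within the range of summation join a point of $\mP$ to itself and
cost nothing. Hence $L(A,B,r)\le2I(z)$ by \eqref{eq:parallel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of the $\Gamma$-$\liminf$ inequality]
Let $u_n\to u$ in $L^\infty$. We may assume that $H_n^1(u_n)$ converges to a
finite limit, and we pass to the subsequence from the proof of
Theorem \ref{thm:1}. Then $u$ is a laminate. By \eqref{eq:zeta} there are
indices $k_1<\dots<k_{K-1}$, depending on $n$, with $z^n_{k_s}\to V_se_1$.
Replace each entry $z^n_{k_s}$ by the three entries
\[
z^n_{k_s},\quad V_se_1,\quad z^n_{k_s}.
\]
The new stars converge to $S(V_se_1,V_se_1)$, which has determinants $1$ and
energy $0$. For large $n$ we thus obtain a chain of energy $I(z^n)+o(1)$ which
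visits $V_0e_1,\dots,V_Ke_1$ in this order. By \eqref{eq:formula} and
Proposition \ref{prop:row}(a),
\[
E_{surf}(u)\le2I(z^n)+o(1)\le H_n^1(u_n)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\limsup$ inequality]
Let $u$ be a laminate and $\epsilon>0$.

\emph{Step 1: Inserting the transitions.}
Put $z_{-n-1}=z_n=P_\lambda$, and $z_k=V_se_1$ for
$\theta_s\le k/n<\theta_{s+1}$. For $s=0,\dots,K-1$ fix a chain from $V_se_1$ to
$V_{s+1}e_1$ of energy at most $\sigma(V_se_1,V_{s+1}e_1)+\epsilon$. Overwrite
the entries at the corresponding junction with it, keeping $z_{-n-1}$ and $z_n$
in place. For large $n$ this gives a chain with
\[
2I(z)\le E_{surf}(u)+2K\epsilon.
\]

\emph{Step 2: Matching the boundary data.}
The boundary condition for $u$ implies
$\sum_{s=1}^{K-1}(\theta_{s+1}-\theta_s)V_se_1=2P_\lambda$. Only a bounded
number of entries was overwritten, so the mismatch
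\[
\rho_n=2nP_\lambda-\sum_{k=-n}^{n-1}z_k
\]
is bounded. Choose a block of $N_n\gtrsim n$ consecutive entries which, together
with the two neighbors of the block, equal $V_1e_1$. Add $\rho_n/N_n$ to each
entry of the block. This moves $N_n+1$ stars away from $S(V_1e_1,V_1e_1)$ by
$O(1/n)$, so they remain oriented for large $n$. At that star the $C^1$
function $h$ attains its minimum $0$, and hence its derivative vanishes. Each
modified star therefore costs $o(1/n)$, uniformly, and $I(z)$ increases by
$o(1)$.

\emph{Step 3: Conclusion.}
Take parallel rods with $y_{-n}=-nP_\lambda$ and $y_{k+1}=y_k+z_k$. Then
$y_n=nP_\lambda$, so they define some $u_n\in\mA$. The gradients $\nabla u_n$
are bounded and converge to $\nabla u$ almost everywhere. As $u_n$ and $u$ have
the same lateral boundary values, $u_n\to u$ uniformly. By \eqref{eq:parallel},
\[
\limsup_{n\to\infty}H_n^1(u_n)\le E_{surf}(u)+2K\epsilon.
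\]
A diagonal argument as $\epsilon\to0$ completes the proof.
\end{proof}

\begin{corollary}
For $0<\lambda<1$ the minimum of $E_{surf}$ is attained by a laminate with a
single internal interface, and
\[
\lim_{n\to\infty}n\inf H_n=2\min_{m\in\{0,1\}}
\big\{\sigma(P_\lambda,P_m)+\sigma(P_m,P_{1-m})+\sigma(P_{1-m},P_\lambda)\big\}.
\]
\end{corollary}

\begin{proof}
Theorems \ref{thm:1} and \ref{thm:2} imply $\inf H_n^1\to\min E_{surf}$. Since
$0<\lambda<1$, every laminate contains both variants. Concatenation of chains
shows that $\sigma$ obeys the triangle inequality. So the sum in
\eqref{eq:formula} does not increase if we keep only the first two phases. Both
orders of two phases occur as laminates, with volume fraction $\lambda$ for
$QU_1$.
\end{proof}

We do not assert that every minimizing laminate has a single interface, which
would require a strict triangle inequality for $\sigma$.

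\section{Summary and Discussion}

We have obtained the rigidity theorem and the first order $\Gamma$-limit of
\cite{KLR} from one estimate, the bound \eqref{eq:tilt} on the total rotation
of the rods. It replaces geometric rigidity, because it transports the
direction $\tau$ from the boundary through the whole sample. It also replaces
averaging and cutting, because it lets us straighten a whole row at a cost
$o(1)$.

By Lemma \ref{lem:cell}, tilting the rods does not lower any of the optimal
layer energies. The simulations in \cite[Section 5]{KLR} were restricted to
parallel rods, and this restriction therefore loses nothing in the limiting
surface energy.

The method depends on the rod constraint, which makes the bonds between two
diagonals an affine function of the row. It does not apply to the unconstrained
lattice models of \cite{KLR2,ALP,KLLR}.

\end{document}
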